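\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,pifont}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\setlist[enumerate]{label={\rm(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Step}[2]{\par\medskip\noindent\ding{#1}\ \textit{#2}\par\noindent}

\begin{document}

\begin{flushleft}
{\Large\textbf{Accumulation of non-real eigenvalues of\\[2mm] indefinite Sturm--Liouville operators}}
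\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
Let $V$ be a bounded real potential on the line that tends to zero at infinity. Behrndt conjectured that the non-real eigenvalues of $\sgn(x)(-\mathrm d^2/\mathrm dx^2+V)$ accumulate at $0$ whenever the negative eigenvalues of $-\mathrm d^2/\mathrm dx^2+V$ do. We disprove the conjecture, even under Kneser's condition, and find the exact rate of decay at which it becomes true: it holds for all $V=O(x^{-2})$, and it fails in the class $O(\omega(|x|)x^{-2})$ for every function $\omega$ that tends to infinity. We also prove it for potentials with power tails whose exponents differ from $2/3$, and we obtain asymptotic formulae for the number of non-real eigenvalues. One of our criteria rests on a comparison of two canonical systems, which are rescaled at the spectral point $0$.}

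\section{Introduction}

We study the operators
\[
 T:=-\frac{\mathrm d^2}{\mathrm dx^2}+V,\qquad A:=\sgn(x)\,T
\]
in $L^2(\R)$ with domain $H^2(\R)$, where throughout
\begin{equation}\label{V}
 V\in L^\infty(\R)\text{ is real-valued},\qquad \lim_{|x|\to\infty}V(x)=0.
\end{equation}
The spectrum of $T$ consists of $[0,\infty)$ and of negative eigenvalues, which can accumulate only at $0$. The operator $A$ is self-adjoint with respect to the indefinite inner product $(\sgn(x)\,\cdot\,,\cdot)$. Its non-real spectrum consists of eigenvalues, is symmetric about the real axis, and is bounded; see \cite{BPT13}, and \cite{BSTT24,BPT26} for the surrounding perturbation theory.

If $T$ has $n<\infty$ negative eigenvalues, then $A$ has at most $n$ pairs of non-real eigenvalues \cite{CL89}, and this bound is often attained \cite{BKT09}. For $n=\infty$ the following conjecture was put forward by J.~Behrndt in \cite{Be13}.
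\begin{quote}
\emph{If the negative eigenvalues of $T$ accumulate at $0$, then so do the non-real eigenvalues of $A$.}
\end{quote}
Its hypothesis is satisfied under Kneser's condition
\begin{equation}\label{Kneser}
 \limsup_{x\to\pm\infty}x^2V(x)<-\tfrac14,
\end{equation}
and the problem is often stated for this class. Numerical evidence is given in \cite{BKT08}, and an operator whose non-real eigenvalues accumulate at a real point is constructed in \cite{KT09}. The strongest result known to us is due to M.~Levitin and M.~Seri \cite{LS16}. They use special functions to prove the conjecture, with precise eigenvalue asymptotics, for $V(x)=-\gamma/(1+|x|)$, $\gamma>0$.

In this paper we show that the conjecture is false, also under \eqref{Kneser} (Theorem~\ref{T1}), and that it becomes true exactly at inverse square decay (Theorem~\ref{T2}). For potentials with slower decay we give a criterion in terms of the solutions of $Tu=0$ (Theorem~\ref{T3}), which covers power tails.

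For condition (a) and the last assertion of Theorem~\ref{T3}, and their applications in Corollary~\ref{C}, we take a tool from the work of M.~Langer, R.~Pruckner and H.~Woracek \cite{LPW22}, which develops an idea of Y.~Kasahara \cite{Ka75}. One rescales a Hamiltonian, passes to a limit by compactness, and identifies the limit by de~Branges' uniqueness theorem. In \cite{LPW22} this is done for one canonical system as $z\to\infty$; for rescaling at a finite point see \cite{ELS21}. We apply it as $z\to0$ to two systems at once, one for each half-line. If the conjecture fails and the spectral densities are continuous and positive, then the two Weyl coefficients must agree to infinite order at $0$, and hence the rescaled Hamiltonians have the same limits. The inverse square class enters because it is invariant under dilations. The same invariance allows us to build a counterexample just outside this class, one scale at a time.

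The counterexamples use classical commutation methods \cite{De78,GT96,Le87}. The observation that common atoms of the two spectral measures produce real eigenvalues of $A$, and that common moments produce Jordan chains, is due to I.\,M.~Karabash \cite{Kar10}.

Section~\ref{S2} contains preliminaries. In Section~\ref{S3} we derive a counting formula, from which the positive results follow in Section~\ref{S4}. The two counterexamples are constructed in Sections~\ref{S5} and~\ref{S6}.

\subsection{The main theorems}

\begin{notation}
Set $\C^+:=\{z:\IM z>0\}$. For $r>0$ let $N(r)$ be the number of eigenvalues of $T$ in $(-\infty,-r)$, and let $\nu(r)$ be the number of eigenvalues $z\in\C^+$ of $A$ with $|z|>r$. The latter are counted according to their order as zeros of the function $D$ in \eqref{D}. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ lies between two positive constants.
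\end{notation}

\begin{theorem}\label{T1}
There exists an even potential $V$ that satisfies \eqref{V} and
\[
 V(x)\le-|x|^{-9/10}\qquad\text{for all large }|x|,
\]
such that $A$ has at most two non-real eigenvalues.
\end{theorem}

\begin{theorem}\label{T2}\leavevmode
\begin{enumerate}
\item Assume that $V(x)=O(x^{-2})$ as $|x|\to\infty$. Then
\begin{equation}\label{law}
 \int_r^1\frac{N(t)-\nu(t)}{t}\dd t=O\Bigl(\log\frac1r\Bigr),\qquad r\to0.
\end{equation}
In particular, the non-real eigenvalues of $A$ accumulate at $0$ if and only if the negative eigenvalues of $T$ do.
\item Let $\omega\colon(0,\infty)\to(0,\infty)$ satisfy $\omega(x)\to\infty$ as $x\to\infty$. Then there exists an even, continuous potential $V\in L^1(\R)$ with $|V(x)|\le\omega(|x|)x^{-2}$ for all large $|x|$, such that $T$ has infinitely many negative eigenvalues and $A$ has no non-real spectrum.
\end{enumerate}
\end{theorem}

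\begin{remark}
The two counterexamples work for different reasons. In Theorem~\ref{T1} each negative eigenvalue on one half-line is matched by an embedded eigenvalue on the other. In Theorem~\ref{T2}\,(ii) the potential is integrable, so there are no embedded positive eigenvalues. There the missing non-real eigenvalues are absorbed at the origin.
\end{remark}

\subsection{A criterion for slowly decaying potentials}

For a bounded real function $U$ on $[0,\infty)$ and $z\notin\R$, let $\psi$ be a non-trivial square integrable solution of $-\psi''+U\psi=z\psi$. We call $m_U(z):=\psi'(0)/\psi(0)$ the Weyl coefficient of $U$. Set $V_\pm(x):=V(\pm x)$ for $x\ge0$, and $m_\pm:=m_{V_\pm}$.

\begin{definition}
We say that $U$ has property
\begin{itemize}
\item[(R)] if $m_U$ extends continuously from $\C^+$ to $(0,\infty)$ and $\IM m_U>0$ there;
\item[(P)] if, in addition, there is $K$ such that $\dfrac{\IM m_U(\lambda)}{1+|m_U(\lambda)|^2}\ge\lambda^K$ for small $\lambda>0$.
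\end{itemize}
\end{definition}

Let $\theta,\varphi$ solve $-u''+Vu=0$ on $\R$ with $\theta(0)=1$, $\theta'(0)=\varphi(0)=0$, $\varphi'(0)=-1$, and set
\[
 H:=\begin{pmatrix}\theta^2&\theta\varphi\\ \theta\varphi&\varphi^2\end{pmatrix}.
\]
For $t>0$ define $x_\pm(t)>0$ by $\int_0^{x_\pm(t)}\tr H(\pm x)\dd x=t$, and put
\[
 M_\pm(t):=\int_0^{x_\pm(t)}H(\pm x)\dd x,\qquad
 \Delta(t):=\frac1t\bigl\|M_+(t)-M_-(t)\bigr\|.
\]
Thus $\Delta$ measures how differently the solutions of $Tu=0$ grow on the two half-lines.

\begin{theorem}\label{T3}
Assume that $V_+$ and $V_-$ have property {\rm(R)} and that $T$ has infinitely many negative eigenvalues. Each of the following conditions implies that the non-real eigenvalues of $A$ accumulate at $0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Delta(t)$ does not tend to $0$ as $t\to\infty$.
\item For some $k$, the function $m_+(iy)+m_-(-iy)$ is not $O(y^k)$ as $y\downarrow0$.
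\item $V_+$ and $V_-$ have property {\rm(P)}, and $rN(r)$ has no finite positive limit as $r\to0$.
\end{enumerate}
If $\liminf_{t\to\infty}\Delta(t)>0$ and $N$ is regularly varying at $0$ with negative index, then $\nu(r)\sim N(r)$ as $r\to0$.
\end{theorem}

\subsection{Corollaries and examples}

\begin{corollary}\label{C}
Assume that, with some $\gamma_\pm\in\R\setminus\{0\}$, $\beta_\pm\in(0,2]$ and $\varepsilon>0$,
\[
 V(\pm x)=-\gamma_\pm x^{-\beta_\pm}+O\bigl(x^{-1-\beta_\pm/2-\varepsilon}\bigr),\qquad x\to+\infty.
\]
\begin{enumerate}
\item If neither $\beta_+$ nor $\beta_-$ equals $\frac23$, then the conjecture holds for $V$.
\item If $\gamma_\pm>0$ and $\beta_\pm<2$, then the limits $\zeta_\pm:=\lim_{y\downarrow0}m_\pm(iy)$ exist in $\C^+$. If also $\zeta_+\ne-\overline{\zeta_-}$, then $\nu(r)\sim N(r)\asymp r^{1/2-1/\beta}$ with $\beta:=\min\{\beta_+,\beta_-\}$.
\end{enumerate}
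\end{corollary}

\begin{example}
Part (i) applies to $V(x)=-\gamma(1+|x|)^{-\beta}$ with $\gamma>0$ and $\beta\in(0,2)\setminus\{\frac23\}$; the potential of \cite{LS16} has $\beta=1$. If instead $x^2V(x)\to-\gamma<-\frac14$ as $|x|\to\infty$, then Sturm's comparison theorem, \eqref{law} and the monotonicity of $\nu$ give
\[
 \nu(r)\sim N(r)\sim\frac1\pi\sqrt{\gamma-\tfrac14}\,\log\frac1r .
\]
\end{example}

\begin{remark}
There is a reason why the exponent $\frac23$ is singled out. The problem $-u''-u=zyu$ in $L^2(\R,|y|\dd y)$ is oscillatory for $z=0$. It has no non-real eigenvalues, since no non-trivial solution of Airy's equation is subdominant in two Stokes sectors. A Liouville transformation gives it the form of $A$ with $V(x)=-(\frac32|x|)^{-2/3}-\frac5{36}x^{-2}$. This potential is unbounded at $0$. We do not know whether a bounded potential with such tails can violate the conjecture.
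\end{remark}

\section{Preliminaries}\label{S2}

\subsection{Weyl coefficients and non-real eigenvalues}

We use the following standard facts. The function $m_U$ is a Nevanlinna function, and $m_U(z)\sim-\sqrt{-z}$ as $z\to\pm i\infty$. Its measure in the Herglotz representation is the Dirichlet spectral measure of $U$. If $U_n$ are uniformly bounded and $U_n\to U$ locally uniformly, then $m_{U_n}\to m_U$ locally uniformly in $\C\setminus\R$.

Consider the Nevanlinna functions $q_+(z):=m_+(z)$ and $q_-(z):=-m_-(-z)$. Matching the square integrable solutions at $x=0$, we see that $z\in\C^+$ is an eigenvalue of $A$ if and only if it is a zero of
\begin{equation}\label{D}
 D(z):=q_+(z)-q_-(z)=m_+(z)+m_-(-z).
\end{equation}
We have $D\not\equiv0$, since $D(iy)\sim-\sqrt{2y}$ as $y\to\infty$. We also work with
\begin{equation}\label{F}
 F:=\frac1{q_-+i}-\frac1{q_++i}=\frac{D}{(q_++i)(q_-+i)}.
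\end{equation}
The map $w\mapsto1/(w+i)$ takes $\C^+$ into a disc of diameter $1$, so $|F|\le1$. Moreover,
\begin{equation}\label{qb}
 1\le|q_\pm(z)+i|\le\frac{C}{\IM z},\qquad z\in\C^+,\ |z|\le2.
\end{equation}

\subsection{Rescaling Hamiltonians at the origin}

By \cite[Section~6.1 and Remark~2.2]{LPW22}, $q_\pm$ is the Weyl coefficient of the canonical system with Hamiltonian $H(\pm x)$, $x>0$. Let $H_\pm$ be the trace-normalised reparameterisations; their primitives are $M_\pm$. We need two results that are recalled in \cite[Section~2]{LPW22}.
\begin{itemize}
\item The trace-normalised Hamiltonians on $(0,\infty)$ form a compact metrisable space under pointwise convergence of primitives. Passing to the Weyl coefficient is a homeomorphism onto the Nevanlinna functions together with $\infty$, endowed with locally uniform convergence. Injectivity is de~Branges' theorem \cite{dB68}.
\item The rescaled Hamiltonian $H_\pm^r(t):=H_\pm(t/r)$ has Weyl coefficient $q_\pm(rz)$.
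\end{itemize}

\begin{lemma}\label{Lresc}\leavevmode
\begin{enumerate}
\item If $r_n\to0$ and $F(r_nz)\to0$ for all $z$ with $|z-i|\le\frac12$, then $\Delta(1/r_n)\to0$.
\item If $q_+(iy)$ and $q_-(iy)$ have different limits as $y\downarrow0$, then $\Delta$ has a positive limit at $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every subsequence has a further subsequence along which $H_+^{r_n}$ and $H_-^{r_n}$ converge. By \eqref{F} and the identity theorem, the two limits have the same Weyl coefficient, so they coincide. The primitive of $H_\pm^r$ at the point $1$ is $rM_\pm(1/r)$, and the claim follows.

(ii) By normality, $q_\pm(rz)$ converge to different constants as $r\to0$. Hence $H_\pm^r$ converge to the Hamiltonians with these Weyl coefficients, which are different constant matrices.
\end{proof}

\subsection{Two classes of tails}

\begin{lemma}\label{Ltails}
Let $U$ be bounded and real, and let $N_U(r)$ count its Dirichlet eigenvalues below $-r$.
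\begin{enumerate}
\item If $U(x)=O(x^{-2})$, then $U$ has property {\rm(P)}, and $N_U(r)=O(\log\frac1r)$.
\item If $U(x)=-\gamma x^{-\beta}+O(x^{-1-\beta/2-\varepsilon})$ with $0<\beta<2$ and $\gamma\neq0$, then $U$ has property {\rm(R)}. If $\gamma>0$, then $m_U$ is continuous on the closed first quadrant with $\IM m_U(0)>0$, so that {\rm(P)} holds, and $N_U(r)\sim Cr^{1/2-1/\beta}$ with some $C>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we find a solution $f(x,z)$ that is continuous in $z\ne0$ in the closed first quadrant, is square integrable for $\IM z>0$, and satisfies $\IM(\bar ff')=1$ for $z>0$. This proves (R), and for $\lambda>0$ it gives
\[
 \frac{\IM m_U(\lambda)}{1+|m_U(\lambda)|^2}=\frac1{|f(0,\lambda)|^2+|f'(0,\lambda)|^2}.
\]

(i) Take the Jost solution $f\sim k^{-1/2}e^{ikx}$, $z=k^2$. Let $0<k<1$. Since $k^{-1}\int_{1/k}^\infty|U|\le C$, the quantity $k|f|^2+|f'|^2/k$ is bounded at $x=1/k$, uniformly in $k$. On $[0,1/k]$ we have $|U-k^2|\le C(1+x)^{-2}$, so $Y:=(f,(1+x)f')$ satisfies $|Y'|\le C|Y|/(1+x)$. Gronwall's inequality gives $|Y(0)|\le Ck^{-C}$, which is (P). Further, $U>-r$ for $x\ge Cr^{-1/2}$, so the bound for $N_U$ follows by comparison with an Euler equation.

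(ii) Set $p:=(z+\gamma x^{-\beta})^{1/2}$, so that $\IM p\ge0$. The Liouville--Green theorem \cite[Chapter~6]{Ol74} provides a solution with $f\sim p^{-1/2}\exp(i\int p)$ and $f'\sim ipf$. It depends continuously on $z$ as long as
\[
 \bigl|(U+\gamma x^{-\beta})/p\bigr|+\bigl|p^{-1/2}(p^{-1/2})''\bigr|
\]
has a majorant, independent of $z$, that is integrable near $\infty$. This holds locally uniformly for $z\neq0$. If $\gamma>0$, then $|p|^2\ge\gamma x^{-\beta}$, and $C(x^{-1-\varepsilon}+x^{-2+\beta/2})$ is a majorant on the whole quadrant, including $z=0$. Finally, $U\sim-\gamma x^{-\beta}$, so Dirichlet--Neumann bracketing gives $N_U(r)\sim\frac1\pi\int_0^\infty(\gamma x^{-\beta}-r)_+^{1/2}\dd x$.
\end{proof}

\section{A counting formula}\label{S3}

In this section $V_+$ and $V_-$ have property (R). Set
\[
 \Lambda(r):=\int_r^1\frac{N(t)-\nu(t)}{t}\dd t,\qquad
 \mathcal I(r):=\frac1{2\pi}\int_0^\pi\log\frac1{|F(re^{i\vartheta})|}\dd\vartheta\ge0 .
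\]

\begin{proposition}\label{Pcount}
We have $\nu(r)<\infty$ for every $r>0$, and
\[
 \Lambda(r)=\mathcal I(r)+O\Bigl(\log\frac1r\Bigr),\qquad r\to0.
\]
\end{proposition}

\begin{proof}
The function $D$ extends continuously to $\R\setminus\{0\}$, apart from simple poles. These are the negative Dirichlet eigenvalues of $V_+$ and the moduli of the negative Dirichlet eigenvalues of $V_-$. A Dirichlet condition at $0$ changes the resolvent of $T$ by rank one, so the number of poles of modulus greater than $t$ is $N(t)+O(1)$.

At any other real $s\ne0$, one of $q_\pm(s)$ is real and the other lies in $\C^+$. Hence $\sgn\IM D(s)=\sgn s$. Near a pole $s_0$ we have $D(z)\sim c\,\sgn(s_0)/(z-s_0)$ with $c>0$. In particular, the zeros of $D$ do not accumulate at $\R\setminus\{0\}$. They form a bounded set, so $\nu(r)<\infty$.

Move along one of the half-axes from left to right, passing above the poles. Between two poles, $\arg D$ stays in an open interval of length $\pi$. It approaches the upper endpoint of this interval just before a pole, and gains $\pi$ in passing the pole. So each pole shifts the interval by $2\pi$.

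Let $\Theta(t)$ be the increment of $\arg D(te^{i\vartheta})$ over $0\le\vartheta\le\pi$. Fix a semicircle $|z|=t_0$ without zeros and poles. The argument principle for the half-annulus $t<|z|<t_0$ yields, for all but countably many $t$,
\[
 2\pi\nu(t)=2\pi N(t)-\Theta(t)+O(1).
\]
On each closed half-annulus, $D$ is a rational function times the exponential of a continuous function that is analytic inside. The Cauchy--Riemann equations therefore give
\[
 \int_r^{t_0}\Theta(t)\frac{\dd t}t=\int_0^\pi\bigl(\log|D(t_0e^{i\vartheta})|-\log|D(re^{i\vartheta})|\bigr)\dd\vartheta .
\]
By \eqref{F} and \eqref{qb}, replacing $D$ by $F$ causes an error $O(\log\frac1r)$.
\end{proof}

\begin{lemma}\label{Lmean}
Let $z_k$ be the zeros of $F$ in $\C^+$.
\begin{enumerate}
\item There is an absolute constant $C$ such that
\[
 \int_r^{2r}\mathcal I(t)\frac{\dd t}t\le C\log\frac1{|F(rz)|},\qquad r>0,\ |z-i|\le\tfrac12.
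\]
\item If $V_\pm$ have property {\rm(P)}, then there is $b\ge0$ such that, as $r\to0$,
\[
 \mathcal I(r)=\frac br+O\Bigl(\log\frac1r+\sum_k\min\Bigl\{1,\frac{|z_k|}r\Bigr\}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(z,\zeta):=\log\bigl|\frac{z-\bar\zeta}{z-\zeta}\bigr|$. Since $F$ is bounded by $1$, and is continuous and non-zero on $\R\setminus\{0\}$, its canonical factorisation reads
\begin{equation}\label{fact}
 \log\frac1{|F(z)|}=\sum_kg(z,z_k)+\frac1\pi\int_\R\frac{\IM z}{|z-s|^2}\log\frac1{|F(s)|}\dd s+\pi b\frac{\IM z}{|z|^2}+b'\IM z
\end{equation}
with $b,b'\ge0$.

(i) By scaling we may take $r=1$, and it suffices to treat each kernel in \eqref{fact} separately. We have
\[
 g(z,\zeta)\le\min\Bigl\{\frac{2\IM\zeta}{|z-\zeta|},\frac{2\IM z\IM\zeta}{|z-\zeta|^2}\Bigr\}.
\]
So the integral of $g(\cdot,\zeta)$ over the half-annulus $1<|z|<2$ is at most $C\IM\zeta/(1+|\zeta|^2)$. Up to a constant, this is a lower bound for $g(z,\zeta)$ on $|z-i|\le\frac12$. In the same way the Poisson kernel is compared with $1/(1+s^2)$. The term $b'\IM z$ is trivial.

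(ii) For $q\in\C^+$ and $\tau\in\R\cup\{\infty\}$ we have
\[
 \Bigl|\frac1{\tau+i}-\frac1{q+i}\Bigr|\ge\frac{\IM q}{\sqrt2\,(1+|q|^2)}.
\]
Hence (P) gives $|F(s)|\ge|s|^{K'}$ for small real $s\ne0$ and some $K'$. The Poisson integral of $\log|(s+i)/s|$ is $\log|(z+i)/z|$, so the integral in \eqref{fact} is $O(\log\frac1{|z|})$ as $z\to0$. It remains to note that $\int_0^\pi g(re^{i\vartheta},\zeta)\dd\vartheta\le C\min\{1,|\zeta|/r\}$.
\end{proof}

\section{Proof of the positive results}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T2}\,{\rm(i)}]
By Lemma~\ref{Ltails}, $V_\pm$ have property (P) and $N(r)=O(\log\frac1r)$. Since $\mathcal I\ge0$, Proposition~\ref{Pcount} shows that both $\mathcal I(r)$ and $\int_r^1\nu(t)\frac{\dd t}t$ are $O(\log^2\frac1r)$. The first bound forces $b=0$ in \eqref{fact}. The second, together with $\nu(r)\log\frac1r\le\int_{r^2}^r\nu(t)\frac{\dd t}t$, gives $\nu(r)=O(\log\frac1r)$. Therefore
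\[
 \sum_k\min\Bigl\{1,\frac{|z_k|}r\Bigr\}\le\nu(r)+\sum_{j\ge0}2^{-j}\nu(2^{-j-1}r)=O\Bigl(\log\frac1r\Bigr).
\]
Now \eqref{law} follows from Lemma~\ref{Lmean}\,(ii) and Proposition~\ref{Pcount}. Since $N$ and $\nu$ are monotone, \eqref{law} shows that one of them is bounded if and only if the other is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that $\nu$ is bounded. As $N$ is unbounded, Proposition~\ref{Pcount} gives $\mathcal I(r)/\log\frac1r\to\infty$. By Lemma~\ref{Lmean}\,(i),
\[
 \sup_{|z-i|\le1/2}|F(rz)|=O(r^k)\qquad\text{for every }k.
\]
This contradicts (a) by Lemma~\ref{Lresc}\,(i), and it contradicts (b) by \eqref{F} and \eqref{qb}. If (P) holds, then Lemma~\ref{Lmean}\,(ii) gives
\[
 \int_r^1N(t)\frac{\dd t}t=\frac br+O\Bigl(\log\frac1r\Bigr).
\]
Here $b>0$ because $N$ is unbounded. By monotonicity, $rN(r)\to b$, which contradicts (c).

For the last assertion let $-\sigma<0$ be the index of $N$. By Lemma~\ref{Lresc}\,(i), the supremum above is now bounded away from $0$ for small $r$. Hence $\int_r^{2r}|\Lambda(t)|\frac{\dd t}t=O(\log\frac1r)$. For $\chi\in C_c^\infty(0,\infty)$ it follows that
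\[
 \int_0^\infty\chi(\tau)\bigl(N(r\tau)-\nu(r\tau)\bigr)\frac{\dd\tau}\tau=\int_0^\infty\chi'(\tau)\Lambda(r\tau)\dd\tau=o(N(r)).
\]
So the monotone functions $\tau\mapsto\nu(r\tau)/N(r)$ converge to $\tau^{-\sigma}$ as distributions, and therefore pointwise. Take $\tau=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
By Lemma~\ref{Ltails}, $V_\pm$ have property (R).

(i) Let $N$ be unbounded. Suppose first that on each side either $\gamma_\pm>0$ or $\beta_\pm=2$. Then (P) holds. Moreover, either $N(r)=O(\log\frac1r)$, or $N(r)\asymp r^{1/2-1/\beta}$ with $\beta=\min\beta_\pm\neq\frac23$. Hence condition (c) is satisfied.

Otherwise, say, $\gamma_-<0$ and $\beta_-<2$. Then $V>0$ near $-\infty$. So there is a real solution $u\neq0$ of $Tu=0$ that is bounded near $-\infty$, while all solutions independent of $u$ grow at least linearly. Thus $\int_{-x_-(t)}^0u^2=o(t)$.

The equation must be oscillatory at $+\infty$, so either $\gamma_+>0$, $\beta_+<2$, or $\gamma_+>\frac14$, $\beta_+=2$. In the first case we use the Liouville--Green asymptotics. In the second case the real solutions have the form $x^{1/2}(c\cos(a\log x+\delta)+o(1))$ with $a=(\gamma_+-\frac14)^{1/2}$. In both cases every real solution $v\ne0$ satisfies $\int_0^xv^2\asymp x^{1+\beta_+/2}$. Hence $\int_0^{x_+(t)}u^2\asymp t$, and condition (a) is satisfied.

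(ii) We have $q_+(iy)\to\zeta_+$ and $q_-(iy)\to-\overline{\zeta_-}$. Apply Lemmas~\ref{Ltails}\,(ii) and~\ref{Lresc}\,(ii) and the last assertion of Theorem~\ref{T3}.
\end{proof}

\section{A counterexample under Kneser's condition}\label{S5}

For even $V$ we have $D(z)=m_+(z)+m_+(-z)$. An atom of the spectral measure at $-k^2$ is then cancelled in $D$ by an atom of equal mass at $k^2$. We construct a negative potential whose atoms are so light that inserting these partners does not change its sign.

\begin{proof}[Proof of Theorem~\ref{T1}]
For $j\ge j_0$, with $j_0$ large, set
\[
 \kappa_j:=j^{-3/5},\qquad L_j:=j^{7/10},\qquad d_j:=j^{-3/2}.
\]
Let $x_{j_0}:=0$ and $x_{j+1}:=x_j+2L_j$, so that $x_j\sim cj^{17/10}$. On the cell $[x_j,x_{j+1})$ define
\[
 U(x):=\begin{cases}-d_j-\kappa_j^2,&|x-x_j-L_j|\le1/\kappa_j,\\ -d_j,&\text{otherwise}.\end{cases}
\]
Then $U(x)\to0$, and $U(x)\le-cx^{-15/17}$ for large $x$. Below, $c$ and $C$ denote positive constants that do not depend on $j$ or $x$.

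\Step{192}{We locate the negative eigenvalues.}
On the $j$-th cell, $-\mathrm d^2/\mathrm dx^2+U$ is unitarily equivalent to
\[
 \kappa_j^2\Bigl(-\frac{\mathrm d^2}{\mathrm dy^2}-\mathbf 1_{[-1,1]}\Bigr)-d_j\quad\text{on }(-\ell_j,\ell_j),\qquad \ell_j:=\kappa_jL_j=j^{1/10}.
\]
The square well on $\R$ has exactly one negative eigenvalue, say $-\eta$. With Dirichlet or with Neumann conditions, the lowest eigenvalue on the cell is therefore $-e_j+O(e^{-c\ell_j})$, where $e_j:=\eta\kappa_j^2+d_j$.

The second Neumann eigenfunction is odd. For odd $u$, Wirtinger's inequality gives
\[
 \int_0^\ell u'^2-\int_0^1u^2\ge\Bigl(1-\frac4{\pi^2}\Bigr)\int_0^\ell u'^2\ge\ell^{-2}\int_0^\ell u^2 .
\]
So the second eigenvalue on the cell is at least $L_j^{-2}-d_j>0$.

Since $e_j-e_{j+1}\asymp j^{-11/5}$, bracketing shows that the negative Dirichlet eigenvalues of $U$ on $(0,\infty)$ are numbers $-k_j^2$, $j\ge j_0$, with
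\begin{equation}\label{kj}
 k_j^2=e_j+O(e^{-c\ell_j}),\qquad k_j\asymp\kappa_j,\qquad k_j^2-k_{j+1}^2\asymp j^{-11/5}.
\end{equation}
In the same way, the Dirichlet operator $T_n$ on $(0,x_n)$ has one negative eigenvalue $-e_j+O(e^{-c\ell_j})$ for each $j_0\le j<n$, and no others.

\Step{193}{We show that their masses are small.}
Let $\phi_j$ be the normalised eigenfunction for $-k_j^2$. The spectral measure has mass $c_j:=\phi_j'(0)^2$ at this point. Let $j$ be large and $n:=\lfloor j/2\rfloor$. By Step~\ding{192}, the distance from $-k_j^2$ to the spectrum of $T_n$ is at least $c\kappa_j^2$.

On $I:=[x_{\lfloor j/4\rfloor},x_n]$ we have $|U+k_j^2|\le C\kappa_j^2$. Hence $\|\phi_j'\|_{L^2(J)}\le C\kappa_j\|\phi_j\|_{L^2(J)}$ for each interval $J\subseteq I$ of length at least $1/\kappa_j$. Let $J=[x,x+R/\kappa_j]\subseteq I$ with $R\ge1$. Choose a smooth cut-off $\chi$, scaled to $J$, that equals $1$ to the left of $J$ and $0$ to its right. Then
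\[
 \|\phi_j\|_{L^2(0,x)}\le\|\chi\phi_j\|\le C\kappa_j^{-2}\|\chi''\phi_j+2\chi'\phi_j'\|\le\frac CR\|\phi_j\|_{L^2(0,\,x+R/\kappa_j)}.
\]
Fix $R\ge 2C$. This estimate can be iterated at least $c\kappa_j|I|\asymp j^{11/10}$ times. We obtain $\|\phi_j\|_{L^2(0,1)}\le Ce^{-cj^{11/10}}$, and hence
\begin{equation}\label{cj}
 c_j\le Ce^{-cj^{11/10}}.
\end{equation}

\Step{194}{We estimate solutions at positive energies.}
Let $s_j$ solve $-s''+Us=k_j^2s$ with $s(0)=0$, $s'(0)=1$. The quantity $s_j'^2+(k_j^2-U)s_j^2$ is constant between the jumps of $U$. Since $U<0$, a jump of size $\delta$ changes it, up or down, by a factor of at most $1+\delta/k_j^2$. The product of all these factors is at most
\[
 \prod_{i\ge1}\bigl(1+C(j/i)^{6/5}\bigr)^3\le e^{Cj}.
\]
Therefore
\begin{equation}\label{sj}
 e^{-Cj}\le s_j(x)^2+s_j'(x)^2\le e^{Cj},\qquad x\ge0.
\end{equation}
As $U$ is bounded, it follows that $\int_0^xs_j^2\ge xe^{-Cj}$ for $x\ge1$. For $i\neq j$, Green's formula gives
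\[
 \Bigl|\int_0^xs_is_j\Bigr|=\frac{|s_is_j'-s_i's_j|(x)}{|k_i^2-k_j^2|}\le e^{C\max\{i,j\}}.
\]
Now let $x$ be large and $n:=\lfloor(\log x)^{19/20}\rfloor$, so that $e^{Cn}=x^{o(1)}$. The Gram matrix of $s_{j_0},\dots,s_n$ in $L^2(0,x)$ is then bounded below by $x^{1-o(1)}$. Hence every real linear combination $f$ of these functions satisfies
\begin{equation}\label{Nik}
 f(x)^2+f'(x)^2\le x^{-1+o(1)}\int_0^xf^2 .
\end{equation}
Since $n^{11/10}/\log x\to\infty$, we also obtain from \eqref{cj} and \eqref{sj} that
\begin{equation}\label{tail}
 \sum_{j>n}c_j\sup_{[0,\infty)}(s_j^2+s_j'^2)\le\frac1x .
\end{equation}

\Step{195}{We insert the embedded eigenvalues.}
Consider the $\ell^2$-valued function $v:=(\sqrt{c_j}\,s_j)_{j\ge j_0}$. Both $v$ and $v'$ are bounded. Set
\[
 B(x):=\mathrm{Id}+\int_0^xv\otimes v,\qquad Q:=\langle B^{-1}v,v\rangle,\qquad
 V_+:=U-2Q'=U-4\langle B^{-1}v,v'\rangle+2Q^2 .
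\]
If only finitely many $j$ are kept, then $Q=(\log\det B)'$, and this is the Gelfand--Levitan formula for adding atoms of mass $c_j$ at $k_j^2$; see \cite{GT96}. The truncated potentials are uniformly bounded and converge locally uniformly to $V_+$. Hence
\begin{equation}\label{mV}
 m_{V_+}(z)=m_U(z)+\sum_j\frac{c_j}{k_j^2-z}.
\end{equation}

For real $a\in\ell^2$ and $f:=\langle a,v\rangle$ we have $\langle B(x)a,a\rangle=\|a\|^2+\int_0^xf^2$. Split $f=f_1+f_2$ according to $j\le n$ and $j>n$. By \eqref{tail}, $f_2^2+f_2'^2\le\|a\|^2/x$ everywhere. So $\int_0^xf_1^2\le2\langle B(x)a,a\rangle$, and \eqref{Nik} yields
\[
 f(x)^2+f'(x)^2\le x^{-1+o(1)}\langle B(x)a,a\rangle .
\]
Taking the supremum over $a$, we see that $\langle B^{-1}v,v\rangle$ and $\langle B^{-1}v',v'\rangle$ are at most $x^{-1+o(1)}$. Thus $|V_+(x)-U(x)|\le x^{-1+o(1)}$. As $\frac{15}{17}<\frac9{10}$, the even potential $V(x):=V_+(|x|)$ satisfies \eqref{V} and the required inequality.

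\Step{196}{We count the non-real eigenvalues.}
Let $\mu_0$ be the restriction of the spectral measure of $U$ to $[0,\infty)$. In \eqref{mV}, the atom of $m_U$ at $-k_j^2$ and the new atom at $k_j^2$ together contribute the odd function $2c_jz/(k_j^4-z^2)$. Therefore, with a real constant $\alpha$,
\[
 D(z)=\alpha+\int_{[0,\infty)}\Bigl(\frac{2\lambda}{\lambda^2-z^2}-\frac{2\lambda}{1+\lambda^2}\Bigr)\dd\mu_0(\lambda).
\]
So $\IM D(z)\neq0$ unless $z^2$ is real, and $y\mapsto D(iy)$ is strictly decreasing on $(0,\infty)$. Hence $D$ has at most one zero in $\C^+$.
\end{proof}

\section{Sharpness of the inverse square condition}\label{S6}

We now prove Theorem~\ref{T2}\,(ii). The negative eigenvalues will be placed at the nodes of a Gauss quadrature rule, whose remainder has no zeros. The size of the potential is controlled by the dilation invariant norm
\[
 [U]:=\sup_{x>0}x^2|U(x)|.
\]

\subsection{A commutation step}

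A \emph{pair} $(U,h)$ consists of a bounded continuous real function $U$ on $[0,\infty)$ and a real number $h$. Let $\phi(\cdot,z)$ solve $-\phi''+U\phi=z\phi$ with $\phi(0)=1$, $\phi'(0)=h$. The spectral measure $\rho$ for the boundary condition $u'(0)=hu(0)$ is given by
\[
 G(z):=\frac1{h-m_U(z)}=\int\frac{\mathrm d\rho(\lambda)}{\lambda-z}.
\]
The pair $(0,0)$ has $\mathrm d\rho=\mathrm d\lambda/(\pi\sqrt\lambda)$ on $(0,\infty)$.

Let $u$ be a positive solution of $-u''+Uu=Eu$ on $[0,\infty)$, and set $p:=u'/u$. The map $\psi\mapsto\psi'-p\psi$ takes solutions for $U$ to solutions for the Darboux transform $\widetilde U$, see \cite{De78}, and
\begin{equation}\label{Darb}
 \widetilde U:=U-2p'=2(p^2+E)-U,\qquad m_{\widetilde U}(z)=\frac{E-z}{m_U(z)-p(0)}-p(0).
\end{equation}

Let $E_1\le\min\supp\rho$, $E_2<\min\supp\rho$ and $c\ge0$. We define a step $\mathsf S(E_1,E_2,c)$ that consists of two such transforms. The first uses $u_1:=\phi(\cdot,E_1)$, which is positive by oscillation theory. It gives $m_{\widetilde U}(z)=(z-E_1)G(z)-h$, so the Dirichlet spectrum of $\widetilde U$ lies above $E_2$. Let $u_2$ be the solution for $\widetilde U$ at energy $E_2$ with
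\[
 u_2(0)=1,\qquad u_2'(0)=m_{\widetilde U}(E_2)+c.
\]
It is positive, and it is square integrable if $c=0$. Let $\widehat U$ be the transform of $\widetilde U$ by $u_2$, and set $\hat h:=-u_2'(0)$. By \eqref{Darb}, the pair $(\widehat U,\hat h)$ has $\widehat G(z)=(m_{\widetilde U}(z)-u_2'(0))/(z-E_2)$. That is,
\begin{equation}\label{step}
 \mathrm d\hat\rho=\frac{\lambda-E_1}{\lambda-E_2}\dd\rho+c\,\delta_{E_2},\qquad \hat h=h+(E_1-E_2)G(E_2)-c .
\end{equation}
With respect to locally uniform convergence, $\widehat U$ depends continuously on $(U,h,E_1,E_2,\hat h)$. If $E_1=E_2$, then $u_2=(1+c\int_0^xu_1^2)/u_1$. In particular, $\widehat U=U$ if $E_1=E_2$ and $\hat h=h$.

\subsection{Bounds that do not depend on the scale}

\begin{lemma}\label{LRic}
Let $[U]\le K$, let $u$ be a positive solution for $E=-\kappa^2\le0$, and set $R_0(K):=1+4\sqrt K$.
\begin{enumerate}
\item We have $|p(x)|\le C(K)(\kappa+1/x)$.
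\item If $\kappa=0$ or $u\in L^2$, then $[\widetilde U]\le C(K)$.
\item If $\kappa>0$ and $p(R/\kappa)>-\kappa/2$ for some $R\ge R_0(K)$, then $p\ge\kappa/2$ on $[(R+2)/\kappa,\infty)$, and $[\widetilde U]\le C(K,R)$ with a constant that increases with $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p'=\kappa^2+U-p^2$. Let $\ell:=\frac12\min\{x,1/\kappa\}$. On $[x-\ell,x+\ell]$ we have $|\kappa^2+U|\le C(K)\ell^{-2}$. If $\ell|p(x)|$ were too large, $p$ would blow up in this interval. This proves (i). By \eqref{Darb} it also bounds $x^2|\widetilde U(x)|$ wherever $\kappa x$ is bounded, which settles the case $\kappa=0$.

For $\kappa>0$ we rescale so that $\kappa=1$. On $[R_0,\infty)$ we have $|U|\le\frac1{16}$, so $p'>\frac12$ wherever $|p|\le\frac12$. This gives the first claim in (iii). For $x\ge R+2$, the function $w:=p-1$ satisfies $w'=U-(p+1)w$ with $p+1\ge1$. Hence
\[
 |w(x)|\le C(K)e^{-(x-R-2)}+\int_{R+2}^xe^{-(x-y)}\frac K{y^2}\dd y\le\frac{C(K,R)}{x^2}.
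\]
If $u\in L^2$, then $p\le-\frac12$ on $[R_0,\infty)$ by what we have just shown. Now $w:=p+1$ is bounded and satisfies $w'=U+(1-p)w$, so $|w(x)|\le\int_x^\infty e^{-(y-x)}Ky^{-2}\dd y\le K/x^2$. In both cases $|p^2-1|\le C|w|$, and \eqref{Darb} gives the assertion.
\end{proof}

\begin{lemma}\label{Latom}
Let $\kappa,c,\eta>0$. Assume that $[U]\le K$, that $\supp\rho\subseteq[-\kappa^2/16,\infty)$, and that
\[
 c\int_0^{1/\kappa}\phi(x,-\kappa^2)^2\dd x\ge\eta .
\]
Then the step $\mathsf S(-\kappa^2,-\kappa^2,c)$ yields $[\widehat U]\le C(K,\eta)$.
\end{lemma}

\begin{proof}
We rescale so that $\kappa=1$. The solution $\phi(\cdot,-\frac1{16})$ is positive; let $p_0$ be its logarithmic derivative. If $p_0(R_0)\le-\frac12$, then $p_0'\le\frac18-p_0^2\le-\frac12p_0^2$ from there on, and $p_0$ blows up. So $p_0(R_0)>-\frac12$. By Sturm's comparison theorem, $u_1'/u_1\ge p_0$. Lemma~\ref{LRic}\,(iii) now shows that $u_1$ increases on $[R_0+2,\infty)$ and that $[\widetilde U]\le K_1$, with $K_1$ depending only on $K$.

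Let $x\ge1$ and $I(x):=\int_0^xu_1^2$. Lemma~\ref{LRic}\,(i) gives $I(x)\ge u_1(x)^2/C(K)$. For the reverse inequality let $\chi$ be continuous, equal to $1$ on $[0,x]$, linear on $[x,x+1]$ and $0$ beyond. Evaluating the quadratic form of the pair $(U,h)$ on $\chi u_1$ and using the assumption on $\supp\rho$, we obtain
\[
 \tfrac{15}{16}I(x)\le\int\chi'^2u_1^2\le C(K)u_1(x)^2 .
\]
Since $cI(x)\ge\eta$, it follows that $u_2=(1+cI)/u_1\asymp cu_1$ on $[1,\infty)$, with constants that depend only on $K$ and $\eta$.

Let $R_1:=\max\{R_0(K)+2,R_0(K_1)\}$. Beyond $R_1$, the function $u_2$ can decrease only by a bounded factor. Hence $u_2'/u_2>-\frac12$ at some point of $[R_1,R_2]$, where $R_2=R_2(K,\eta)$. Apply Lemma~\ref{LRic}\,(iii) to $\widetilde U$ and $u_2$.
\end{proof}

\subsection{The finite stages}

We carry along a parameter $a\in[\frac12,\frac32]$, which serves at the end to make $h$ vanish. Given $\varepsilon_1,\dots,\varepsilon_n>0$, start from $(0,0)$. Apply $\mathsf S(-a,-1,0)$, and then apply each of the steps $\mathsf S(0,-\varepsilon_j^2,0)$ four times. By \eqref{step}, the resulting \emph{base pair} has spectral measure
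\[
 \mathrm d\rho_n=\frac{\lambda+a}{\lambda+1}\prod_{j=1}^n\Bigl(\frac\lambda{\lambda+\varepsilon_j^2}\Bigr)^4\frac{\mathrm d\lambda}{\pi\sqrt\lambda},\qquad\lambda>0.
\]
By Lemma~\ref{LRic}, the norm $[\,\cdot\,]$ of its potential is bounded by a constant that depends only on $n$. The density of $\rho_n$ is at most $C\lambda^{4n-1/2}$, and it is comparable to this power near $0$.

Let $\sigma_n$ be the image of $\lambda^{-1}\mathrm d\rho_n(\lambda)$ under $s=\lambda^{-2}$. Its moments of orders $0,\dots,2n-1$ are finite. So it has a Gauss quadrature rule with nodes $0<s_1<\dots<s_n$ and weights $w_j>0$, which is exact up to degree $2n-1$. Set
\[
 \kappa_j:=s_j^{-1/4},\qquad c_j:=w_j\kappa_j^2 .
\]
Apply $\mathsf S(-\kappa_j^2,-\kappa_j^2,c_j)$ to the base pair for $j=n,n-1,\dots,1$, and call the result $(U_n,h_n)$. Its spectral measure is $\rho_n+\sum_jc_j\delta_{-\kappa_j^2}$. All these objects depend continuously on $a$, and $h_0=1-a$.

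\begin{lemma}\label{LGauss}
For $z\in\C^+$ we have $m_{U_n}(z)+m_{U_n}(-z)\ne2h_n$.
\end{lemma}

\begin{proof}
Let $\zeta:=z^{-2}\notin[0,\infty)$ and $P(s):=\prod_j(s-s_j)$. The quotient $(P(\zeta)^2-P(s)^2)/(\zeta-s)$ is a polynomial in $s$ of degree less than $2n$. Hence the function $G$ of the pair $(U_n,h_n)$ satisfies
\[
 \frac{G(z)+G(-z)}2=\int\frac{\zeta\dd\sigma_n(s)}{\zeta-s}-\sum_j\frac{\zeta w_j}{\zeta-s_j}
 =\frac{\zeta}{P(\zeta)^2}\int\frac{P(s)^2}{\zeta-s}\dd\sigma_n(s)\neq0 .
\]
Now use that $G(z)+G(-z)=G(z)G(-z)\bigl(2h_n-m_{U_n}(z)-m_{U_n}(-z)\bigr)$.
\end{proof}

\begin{lemma}\label{Lnext}
Fix $\varepsilon_1,\dots,\varepsilon_n$ such that, at stage $n$, we have $\kappa_j>4\kappa_{j+1}$ for all $j<n$ and all $a$. As $\varepsilon:=\varepsilon_{n+1}\to0$, the following statements hold uniformly in $a$.
\begin{enumerate}
\item For $j\le n$, the numbers $\kappa_j,c_j$ of stage $n+1$ converge to those of stage $n$. Moreover, $\kappa_{n+1}\asymp\varepsilon$ and $c_{n+1}\asymp\varepsilon^{8n+1}$.
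\item $h_{n+1}\to h_n$, and $U_{n+1}\to U_n$ locally uniformly on $[0,\infty)$.
\item $[U_{n+1}]$ remains bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness it suffices to argue along sequences on which $a$ converges.

(i) The moments $\mathsf m_i$ of $\sigma_{n+1}$ with $i\le2n-1$ converge to those of $\sigma_n$. The substitution $\lambda=\varepsilon^2\tau$ gives
\[
 \mathsf m_{2n}\asymp\varepsilon^{-1},\qquad \mathsf m_{2n+1}\asymp\varepsilon^{-5}.
\]
The Gauss rule of stage $n+1$ is $\mathsf m_0$ times the spectral measure, at the first basis vector, of the Jacobi matrix of $\sigma_{n+1}$ of size $n+1$.

Let $n\ge1$. The leading $n\times n$ block converges to the Jacobi matrix of stage $n$, and the monic orthogonal polynomials up to degree $n$ converge. Hence the last off-diagonal entry $\alpha$ and the last diagonal entry $\beta$ satisfy
\[
 \alpha^2\asymp\mathsf m_{2n}\asymp\varepsilon^{-1},\qquad\beta\asymp\mathsf m_{2n+1}/\mathsf m_{2n}\asymp\varepsilon^{-4}.
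\]
Since $\alpha^2/\beta\to0$, the Schur complement formula shows that the spectral measure converges weakly to that of stage $n$. The largest node is at least $\beta$. So the other $n$ nodes converge to the old ones, together with their weights.

For all $n\ge0$, exactness of the rule now gives $w_{n+1}s_{n+1}^i=\mathsf m_i+O(1)$ for $i=2n,2n+1$. Thus $s_{n+1}\asymp\varepsilon^{-4}$ and $w_{n+1}\asymp\varepsilon^{8n-1}$, which proves (i).

(ii) In each of the four steps $\mathsf S(0,-\varepsilon^2,0)$, the number $h$ changes by $\varepsilon^2G(-\varepsilon^2)=O(\varepsilon)$. So these steps tend to the identity. The same holds for the step that inserts the new atom, since $c_{n+1}\to0$. By (i), the remaining steps converge to those of stage $n$.

(iii) The norm of the base potential is bounded. We apply Lemma~\ref{Latom} to the $n+1$ remaining steps in turn. The condition on $\supp\rho$ holds for small $\varepsilon$ by (i). For $j\le n$, the quantity $c_j\int_0^{1/\kappa_j}\phi^2$ has a positive limit by the proof of (ii).

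It remains to bound this quantity below for the new atom, which is inserted into the base pair. Write $\kappa:=\kappa_{n+1}$ and $l:=4n+1$, and consider
\[
 \Phi(\lambda):=\biggl(\frac{\sin(\sqrt\lambda/(l\kappa))}{\sqrt\lambda/(l\kappa)}\biggr)^{l}.
\]
By the Paley--Wiener theorem and the Volterra transformation operator \cite[Chapter~1]{Le87}, we can write $\Phi(\lambda)=\int_0^{1/\kappa}f(x)\phi(x,\lambda)\dd x$ with $f\in L^2(0,1/\kappa)$. Parseval's identity gives
\[
 \|f\|^2=\int\Phi^2\dd\rho_{n+1}\le C\int_0^\infty\min\Bigl\{1,\Bigl(\frac{l^2\kappa^2}\lambda\Bigr)^l\Bigr\}\lambda^{4n-1/2}\dd\lambda\le C\kappa^{8n+1}.
\]
Since $\Phi(-\kappa^2)\ge1$, the Cauchy--Schwarz inequality yields $\int_0^{1/\kappa}\phi(x,-\kappa^2)^2\dd x\ge\kappa^{-8n-1}/C$. Together with (i), this is the required bound.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{T2}\,{\rm(ii)}]
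Set $\omega_1(x):=\min\{\omega(x)/2,\sqrt x\}$ and $K_0:=\sup_a[U_0]$. We choose $\varepsilon_1,\varepsilon_2,\dots$ inductively so that, for all $a$,
\begin{equation}\label{ind}
 x^2|U_n(x)|\le\omega_1(x)+K_0+1-2^{-n},\qquad x>0.
\end{equation}
Suppose that stage $n$ has been constructed, and let $K_{n+1}$ be the bound from Lemma~\ref{Lnext}\,(iii). Choose $X\ge n+1$ such that $\omega_1\ge K_{n+1}$ on $[X,\infty)$. Then take $\varepsilon_{n+1}$ so small that the following conditions hold for all $a$:
\begin{itemize}
\item $[U_{n+1}]\le K_{n+1}$, and $(1+x^2)|U_{n+1}(x)-U_n(x)|\le2^{-n-1}$ on $[0,X]$;
\item $|h_{n+1}-h_n|\le2^{-n-3}$;
\item $\log\kappa_j$ and $\log c_j$ change by at most $2^{-n}$ for $j\le n$, and $\kappa_j>4\kappa_{j+1}$ for $j\le n$ at stage $n+1$.
\end{itemize}
The first condition gives \eqref{ind} for $n+1$.

The $U_n$ are uniformly bounded and converge locally uniformly to a continuous function $U$. By \eqref{ind}, $U$ is integrable and $x^2|U(x)|\le\omega(x)$ for large $x$. The $h_n$ converge uniformly in $a$ to a continuous function $h(a)$ with $|h(a)-(1-a)|\le\frac14$. So we can fix $a\in[\frac12,\frac32]$ with $h(a)=0$. Set $V(x):=U(|x|)$.

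We have $m_{U_n}(z)+m_{U_n}(-z)-2h_n\to D(z)$ locally uniformly in $\C^+$, and $D\not\equiv0$. By Lemma~\ref{LGauss} and Hurwitz's theorem, $D$ has no zeros in $\C^+$. Thus $A$ has no non-real spectrum.

The spectral measures of $(U_n,h_n)$ converge vaguely to that of $(U,0)$. For each $j$, the numbers $\kappa_j$ and $c_j$ have positive limits, and the limits of the $\kappa_j$ are distinct. Hence the Neumann operator for $U$ has infinitely many negative eigenvalues. The even extensions of its eigenfunctions are eigenfunctions of $T$.
\end{proof}

{\small
\begin{thebibliography}{BSTT24}

\bibitem[Be13]{Be13} J.~Behrndt. An open problem: accumulation of nonreal eigenvalues of indefinite Sturm--Liouville operators. \emph{Integral Equations Operator Theory} 77 (2013), 299--301.

\bibitem[BKT08]{BKT08} J.~Behrndt, Q.~Katatbeh and C.~Trunk. Accumulation of complex eigenvalues of indefinite Sturm--Liouville operators. \emph{J. Phys. A} 41 (2008), 244003.

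\bibitem[BKT09]{BKT09} J.~Behrndt, Q.~Katatbeh and C.~Trunk. Non-real eigenvalues of singular indefinite Sturm--Liouville operators. \emph{Proc. Amer. Math. Soc.} 137 (2009), 3797--3806.

\bibitem[BPT13]{BPT13} J.~Behrndt, F.~Philipp and C.~Trunk. Bounds on the non-real spectrum of differential operators with indefinite weights. \emph{Math. Ann.} 357 (2013), 185--213.

\bibitem[BPT26]{BPT26} J.~Behrndt, F.~Philipp and C.~Trunk. On non-negative operators in Krein spaces and their perturbations. arXiv:2603.28403.

\bibitem[BSTT24]{BSTT24} J.~Behrndt, P.~Schmitz, G.~Teschl and C.~Trunk. Perturbation and spectral theory for singular indefinite Sturm--Liouville operators. \emph{J. Differential Equations} 405 (2024), 151--178.

\bibitem[CL89]{CL89} B.~\'Curgus and H.~Langer. A Krein space approach to symmetric ordinary differential operators with an indefinite weight function. \emph{J. Differential Equations} 79 (1989), 31--61.

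\bibitem[dB68]{dB68} L.~de Branges. \emph{Hilbert Spaces of Entire Functions}. Prentice-Hall, 1968.

\bibitem[De78]{De78} P.~Deift. Applications of a commutation formula. \emph{Duke Math. J.} 45 (1978), 267--310.

\bibitem[ELS21]{ELS21} B.~Eichinger, M.~Luki\'c and B.~Simanek. An approach to universality using Weyl $m$-functions. arXiv:2108.01629.

\bibitem[GT96]{GT96} F.~Gesztesy and G.~Teschl. On the double commutation method. \emph{Proc. Amer. Math. Soc.} 124 (1996), 1831--1840.

\bibitem[Kar10]{Kar10} I.\,M.~Karabash. A functional model, eigenvalues, and finite singular critical points for indefinite Sturm--Liouville operators. \emph{Oper. Theory Adv. Appl.} 203 (2010), 247--287.

\bibitem[Kas75]{Ka75} Y.~Kasahara. Spectral theory of generalized second order differential operators and its applications to Markov processes. \emph{Japan. J. Math. (N.S.)} 1 (1975/76), 67--84.

\bibitem[KT09]{KT09} I.~Karabash and C.~Trunk. Spectral properties of singular Sturm--Liouville operators with indefinite weight $\sgn x$. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 139 (2009), 483--503.

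\bibitem[Le87]{Le87} B.\,M.~Levitan. \emph{Inverse Sturm--Liouville Problems}. VNU Science Press, 1987.

\bibitem[LPW22]{LPW22} M.~Langer, R.~Pruckner and H.~Woracek. Canonical systems whose Weyl coefficients have regularly varying asymptotics. arXiv preprint, 2022.

\bibitem[LS16]{LS16} M.~Levitin and M.~Seri. Accumulation of complex eigenvalues of an indefinite Sturm--Liouville operator with a shifted Coulomb potential. \emph{Oper. Matrices} 10 (2016), 223--245.

\bibitem[Ol74]{Ol74} F.\,W.\,J.~Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.

\end{thebibliography}}

\end{document}
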